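\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{tikz}

\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\rd{{\rm d}}

\begin{document}

\thispagestyle{plain}

\title{Short lattice walks and the moments of the Hofstadter model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ouvry, Wagner and Wu expressed the generating function of the Hofstadter moments at flux $2\pi p/q$, or equivalently of closed lattice walks weighted by their algebraic area, through a complete elliptic integral. We give a short and self-contained proof. It rests on one remark: a walk of at most $q$ steps that closes up modulo $q$ is either closed or straight. The elliptic integral is reached without expanding any determinant. The Chambers relation and Kreft's formula are obtained along the way, and the exact and asymptotic formulas for the moments follow.
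\end{abstract}

\maketitle

\section{Introduction}

Take a closed walk on $\mathbb{Z}^2$ that starts at the origin and makes unit steps parallel to the axes. Adding up its winding numbers around all unit squares gives its algebraic area $A=-\oint y\,\rd x$. Fix coprime integers $p$ and $q\ge 1$, put $\gamma=2\pi p/q$ and $\omega=e^{i\gamma}$, and let
$$Z_n=\sum_{\text{closed walks of length }n}\omega^{A}.$$
Thus $Z_0=1$, and $Z_n=0$ for odd $n$.

The same numbers occur in the Hofstadter model \cite{Hofstadter} of a lattice particle in a magnetic flux $\gamma$. At quasimomenta $k_x,k_y$, its Hamiltonian $H_\gamma$ reduces to the $q\times q$ matrix
\begin{equation}\label{bloch}
H(k_x,k_y)=\begin{pmatrix}
2\cos k_y & 1 & & e^{-iqk_x}\\
1 & 2\cos(k_y+\gamma) & \ddots & \\
 & \ddots & \ddots & 1\\
e^{iqk_x} & & 1 & 2\cos(k_y+(q-1)\gamma)
\end{pmatrix},
\end{equation}
where for $q\le 2$ entries that fall in the same position are added. Writing $\langle\,\cdot\,\rangle$ for the average over $(k_x,k_y)\in[-\pi,\pi]^2$, one defines the moments of $H_\gamma$ by
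$\Tr H_\gamma^n=\frac1q\langle \tr H(k_x,k_y)^n\rangle$.

The main result of Ouvry, Wagner and Wu \cite{OWW16} is the identity
\begin{equation}\label{main}
\sum_{n\ge0}Z_nz^n=\sum_{n\ge0}\Tr H_\gamma^n\,z^n
=\Big(1-\frac{zb'(z)}{qb(z)}\Big)\frac2\pi K\Big(\frac{16z^{2q}}{b(z)^2}\Big).
\end{equation}
Here $K(x)=\int_0^{\pi/2}(1-x\sin^2\theta)^{-1/2}\,\rd\theta$, and $b$ is the polynomial
\begin{equation}\label{bdet}
b(z)=\det\big(1-zH(0,0)\big)+4z^q=1-\sum_{m=1}^{\lfloor q/2\rfloor}a(2m)z^{2m},
\end{equation}
whose coefficients are given by Kreft's formula \cite{Kreft}
\begin{equation}\label{kreft}
a(2m)=(-1)^{m+1}\sum_{q-2m\ge k_1\ge\dots\ge k_m\ge0}\ \prod_{r=1}^m4\sin^2\Big(\frac{\pi p\,(k_r+2(m-r)+1)}{q}\Big).
\end{equation}

The proof in \cite{OWW16} solves a functional equation for all walks by Cramer's rule, and then analyses the two resulting determinants separately. The same function was found in \cite{HKT} as a quantum period, on the basis of a conjectural duality. The simplest proof that we know of is a second one by Ouvry, Wagner and Wu \cite{OWW17}, who take the logarithmic derivative of the secular determinant and average it. It needs three results, each with a proof of its own. The first is the mapping $Z_n=\Tr H_\gamma^n$ \cite{Bellissard}. The second is the Chambers relation \cite{Chambers}, usually proved by restricting the Fourier modes of the determinant and expanding it to find the extreme ones (see \cite[Section 2.2]{OWW16}, or \cite{JKK} for a variant). The third is \eqref{kreft}, obtained in the appendix of \cite{OWW17} by two explicit changes of basis and a special choice of the quasimomenta.

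We will prove \eqref{main}--\eqref{kreft} without quoting any of these. The idea is to \emph{define} $b$ by the walks of length at most $q$, and to use the formula $\log\det=\tr\log$ twice: first to pass from the short walks to the determinant, then to pass from the determinant to walks of all lengths. The first passage works for any two $q\times q$ matrices that commute up to the factor $\omega$, so that no change of basis is needed either.

Several ingredients are borrowed. Encoding walks by noncommuting variables is standard \cite{Bellissard}, and the final average is that of \cite{OWW17}. It is known that traces of low powers do not feel the periodicity \cite{Lipan,OP}. The expression of the $a(2m)$ through the $Z_n$ appears in \cite{OW}, as a consequence of the results of \cite{OWW16}. The substitution leading to \eqref{kreft} is Kreft's, in the form given in \cite{OP}. Our contribution is to observe that the short walks alone prove the general relation \eqref{shape} below, and with it everything else.

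Section~\ref{sec:short} deals with short walks, and Section~\ref{sec:trace} completes the proof. In Section~\ref{sec:asym} we derive the asymptotic behaviour of $Z_n$. All series may be read as formal power series in $z$; they also converge for small $|z|$.

\section{The generating function for short walks}\label{sec:short}

Throughout this section, $u$ and $v$ are arbitrary invertible complex $q\times q$ matrices with $uv=\omega vu$. We set
$$h=u+u^{-1}+v+v^{-1},\qquad s=\frac1q\tr\big(u^q+u^{-q}+v^q+v^{-q}\big).$$

\subsection{Walks and traces}

Read the letters $u,u^{-1},v,v^{-1}$ as steps right, left, up and down. The $4^n$ words in the expansion of $h^n$ are then the walks of length $n$, closed or not. Since $v^yu^{\pm1}=\omega^{\mp y}u^{\pm1}v^y$, induction on $n$ gives
\begin{equation}\label{words}
h^n=\sum_{\text{walks of length }n}\omega^A\,u^xv^y,
\end{equation}
where $(x,y)$ is the endpoint of the walk and $A$ is the integral of $-y\,\rd x$ along it.

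Conjugation by $u$ multiplies $u^xv^y$ by $\omega^y$, and conjugation by $v$ multiplies it by $\omega^{-x}$. Both preserve the trace, and $\omega$ has order $q$. Hence \emph{only walks that end in $q\mathbb{Z}^2$ contribute to $\tr h^n$}.

A nonzero point of $q\mathbb{Z}^2$ cannot be reached in fewer than $q$ steps, and the only walks that reach one in exactly $q$ steps are the four straight walks $u^{\pm q}$, $v^{\pm q}$ (Figure~\ref{fig}). Therefore
\begin{equation}\label{short}
\tr h^n=qZ_n\quad(1\le n<q),\qquad \tr h^q=q(Z_q+s).
\end{equation}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.4]
\fill[lightgray] (3,0)--(0,3)--(-3,0)--(0,-3)--cycle;
\draw[gray,very thin] (-3.6,-3.6) grid (3.6,3.6);
\draw[very thick] (-3,0)--(3,0);
\draw[very thick] (0,-3)--(0,3);
\foreach \x in {-3,0,3} \foreach \y in {-3,0,3}
  \node[fill=black,circle,inner sep=1.8pt] at (\x,\y) {};
\end{tikzpicture}
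\end{center}
\caption{The points of $q\mathbb{Z}^2$ and the range of the walks of length at most $q$, for $q=3$.}
\label{fig}
\end{figure}

\subsection{The shape of the determinant}

We now take as our definition of $b$ the unique polynomial of degree at most $q$ such that
\begin{equation}\label{bdef}
b(z)\equiv\exp\Big(-q\sum_{n\ge1}Z_n\frac{z^n}{n}\Big)\pmod{z^{q+1}}.
\end{equation}
It is even, satisfies $b(0)=1$, and does not depend on $u$ and $v$. That it agrees with \eqref{bdet} and \eqref{kreft} will be shown in the next section.

Summing the series for $\log(1-zE)$ over the eigenvalues $E$ of $h$ gives the familiar identity
\begin{equation}\label{logdet}
\log\det(1-zh)=-\sum_{n\ge1}\tr h^n\,\frac{z^n}{n}.
\end{equation}
By \eqref{short} and \eqref{bdef}, it implies $\det(1-zh)\equiv b(z)e^{-sz^q}\equiv b(z)-sz^q$ modulo $z^{q+1}$. The two outer expressions are polynomials of degree at most $q$, so they are equal:
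\begin{equation}\label{shape}
\det(1-zh)=b(z)-sz^q.
\end{equation}

\section{The Hofstadter matrix and the trace formula}\label{sec:trace}

It remains to make two choices of $u$ and $v$. Let $e_0,\dots,e_{q-1}$ be the standard basis of $\mathbb{C}^q$.

\subsection{The elliptic integral}

The first choice is
\begin{equation}\label{pair}
ue_j=e^{ik_y}\omega^je_j,\qquad ve_j=e_{j+1}\quad(j<q-1),\qquad ve_{q-1}=e^{-iqk_x}e_0.
\end{equation}
Then $uv=\omega vu$, and $h$ is the matrix \eqref{bloch}. The matrices $u^q=e^{iqk_y}$ and $v^q=e^{-iqk_x}$ are scalar, so that
$$s=2\cos qk_x+2\cos qk_y .$$
Thus \eqref{shape} is the Chambers relation. At $k_x=k_y=0$ it gives the first equality in \eqref{bdet}.

In \eqref{words}, a walk ending at $(x,y)\in q\mathbb{Z}^2$ contributes $q\,\omega^Ae^{i(xk_y-yk_x)}$ to the trace. This averages to zero unless the walk is closed, so $\Tr H_\gamma^n=\frac1q\langle\tr h^n\rangle=Z_n$ for all $n$. Averaging \eqref{logdet} and inserting \eqref{shape}, we get
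\begin{equation}\label{logform}
\sum_{n\ge1}Z_n\frac{z^n}{n}=-\frac1q\big\langle\log\big(b(z)-sz^q\big)\big\rangle .
\end{equation}
Apply $z\,\rd/\rd z$ and add $Z_0=1$:
$$\sum_{n\ge0}Z_nz^n=\Big\langle\frac{b(z)-zb'(z)/q}{b(z)-sz^q}\Big\rangle
=\Big(1-\frac{zb'(z)}{qb(z)}\Big)\sum_{m\ge0}\langle s^m\rangle\Big(\frac{z^q}{b(z)}\Big)^m.$$
Now $\langle s^m\rangle$ is the constant term of $(X+X^{-1}+Y+Y^{-1})^m$. It vanishes for odd $m$, while
\begin{equation}\label{smom}
\langle s^{2k}\rangle=\sum_{j=0}^k\frac{(2k)!}{j!^2\,(k-j)!^2}=\binom{2k}{k}^2.
\end{equation}
Since $\sum_{k\ge0}\binom{2k}{k}^2x^k=\frac2\pi K(16x)$, this proves \eqref{main}.

For instance, when $q=3$ the value $Z_2=4$ already gives $b(z)=1-6z^2$ by \eqref{bdef}, and hence
$$\sum_{n\ge0}Z_nz^n=\frac{1-2z^2}{1-6z^2}\cdot\frac2\pi K\Big(\frac{16z^6}{(1-6z^2)^2}\Big)=1+4z^2+24z^4+148z^6+\cdots.$$

\subsection{The Kreft coefficients}

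Take \eqref{pair} with $k_x=k_y=0$ and replace $u$ by $-uv$, which preserves the commutation relation. With indices modulo $q$, the new $u$ sends $e_{j-1}$ to $-\omega^je_j$. So $u^q=\prod_{j=1}^q(-\omega^j)=-1$, while $v^q=1$. Hence $s=0$, and \eqref{shape} reads $b(z)=\det(1-zh)$, where
$$he_j=(1-\omega^{j+1})e_{j+1}+(1-\omega^{-j})e_{j-1}.$$
The two terms that wrap around vanish, so $h$ is tridiagonal with zero diagonal. The only permutations that contribute to $\det(1-zh)$ are thus products of disjoint transpositions $(j-1\ \,j)$, and each such transposition gives a factor $-z^2|1-\omega^j|^2$. It follows that
$$b(z)=\sum_J\prod_{j\in J}\Big(-4z^2\sin^2\frac{\pi pj}{q}\Big),$$
summed over the subsets $J$ of $\{1,\dots,q-1\}$ with no two consecutive elements. If $|J|=m$, write the $r$-th largest element of $J$ as $k_r+2(m-r)+1$. The conditions on $J$ become $q-2m\ge k_1\ge\dots\ge k_m\ge0$, which gives \eqref{kreft}. The proof of \eqref{main}--\eqref{kreft} is complete.

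\subsection{The explicit sum}

By \eqref{bdet}, the right side of \eqref{logform} is
$\frac1q\sum_{N\ge1}\frac1N\big\langle\big(sz^q+\sum_m a(2m)z^{2m}\big)^N\big\rangle$.
The multinomial theorem and \eqref{smom} now yield the trace formula of \cite{OWW16}: for even $n>0$,
\begin{equation}\label{sum}
Z_n=\Tr H_\gamma^n=\frac nq\sum_{\substack{k,\ell_1,\dots,\ell_{\lfloor q/2\rfloor}\ge0\\ kq+\sum_m m\ell_m=n/2}}
\frac1N\binom{N}{\ell_1,\dots,\ell_{\lfloor q/2\rfloor},2k}\binom{2k}{k}^2\prod_{m=1}^{\lfloor q/2\rfloor}a(2m)^{\ell_m},
\end{equation}
where $N=2k+\sum_m\ell_m$.

\section{Asymptotics}\label{sec:asym}

The law $Z_n\sim\beta\alpha^n/n$ for even $n$ is stated in \cite{OWW16}, with the constants worked out for $q\le6$ by singularity analysis. We derive it for every $p/q$ directly from \eqref{shape}, with a closed form for $\beta$.

Put $P(E)=E^qb(1/E)$, so that $\det(E-H(k_x,k_y))=P(E)-s$. The matrix is Hermitian and $s$ takes the value $0$, so the monic polynomial $P$ has only real roots. As $P(-E)=(-1)^qP(E)$, its largest root $E_0$ is nonnegative. On $(E_0,\infty)$ we have $P'>0$, and there is a unique $\alpha>E_0$ with $P(\alpha)=4$.

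Let $\nu(E)$ be the average fraction of the eigenvalues that are at least $E$. Since $s\le4$, no eigenvalue exceeds $\alpha$. For $E_0<E\le\alpha$ there is exactly one eigenvalue in $[E,\alpha]$ if $s\ge P(E)$, and none otherwise. The point $(\theta,\phi)=(qk_x,qk_y)$ is uniformly distributed modulo $2\pi$, and $s=4-\theta^2-\phi^2+O(\theta^4+\phi^4)$ near its only maximum. So the probability that $s\ge4-\varepsilon$ is asymptotic to $\pi\varepsilon/(2\pi)^2$ as $\varepsilon\downarrow0$, and
$$\nu(E)\sim c\,(\alpha-E)\quad\text{as }E\uparrow\alpha,\qquad c=\frac{P'(\alpha)}{4\pi q}>0.$$
The averaged eigenvalue distribution is symmetric about $0$, because $P$ is even or odd and $s$ is distributed like $-s$. For even $n>0$, the substitution $E=\alpha e^{-t/n}$ therefore gives
$$Z_n=2\int_0^\alpha nE^{n-1}\nu(E)\,\rd E=\frac{2\alpha^n}{n}\int_0^\infty e^{-t}\,n\nu(\alpha e^{-t/n})\,\rd t.$$
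The factor $n\nu(\alpha e^{-t/n})$ tends to $c\alpha t$. It is also bounded by a fixed multiple of $t$, since $\nu(E)/(\alpha-E)$ is bounded on $[0,\alpha)$. By dominated convergence, as $n\to\infty$ through even values,
\begin{equation}\label{asym}
Z_n\sim\frac{\beta}{n}\,\alpha^n,\qquad \beta=\frac{\alpha P'(\alpha)}{2\pi q}.
\end{equation}
The following values agree with those found in \cite{OWW16}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
$p/q$ & $1/2$ & $1/3$ & $1/4$ & $1/6$\\
\hline
$P(E)$ & $E^2-4$ & $E^3-6E$ & $E^4-8E^2+4$ & $E^6-12E^4+24E^2-4$\\
$\alpha$ & $\sqrt8$ & $1+\sqrt3$ & $\sqrt8$ & $\sqrt{5+\sqrt{21}}$\\
$\pi\beta$ & $4$ & $4+2\sqrt3$ & $16$ & $56+12\sqrt{21}$
\end{tabular}
\end{center}

\section{Conclusion}

The secular determinant has degree at most $q$, so it is fixed by the walks of at most $q$ steps. Among these, only the four straight walks detect the choice of $u$ and $v$. This is the content of \eqref{shape}. One choice of the matrices then gives the elliptic integral \eqref{main}, another gives the coefficients \eqref{kreft}, and the formulas \eqref{sum} and \eqref{asym} follow. The argument is the same for all $q\ge1$. The appendix shows that it also allows a separate weight for each direction.

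\section{Appendix}

\subsection{Four step weights}

This remark is not used above. Take \eqref{pair} with $k_x=k_y=0$, and let $h=y_1u+y_2u^{-1}+x_1v+x_2v^{-1}$. Then $\det(1-h)$ is the denominator of the four-variable generating function studied in \cite[Section 2.2]{OWW16}. Let $Z_{m,l}$ be the sum of $\omega^A$ over the closed walks with $2m$ horizontal and $2l$ vertical steps. Repeating Section~\ref{sec:short} with weighted steps and setting $z=1$, we obtain
$$\det(1-h)=B(y_1y_2,x_1x_2)-x_1^q-x_2^q-y_1^q-y_2^q,$$
where $B(X,Y)$ is the part of total degree at most $q/2$ of
$$\exp\Big(-q\sum_{(m,l)\ne(0,0)}Z_{m,l}\frac{X^mY^l}{2m+2l}\Big).$$
A quarter turn of the walks shows that $Z_{m,l}=Z_{l,m}$, and a reflection shows that $Z_{m,l}$ is real. So $B$ is symmetric and has real coefficients, which is the form of the denominator established in \cite{OWW16}.

\end{document}
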